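\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{float}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Optimal schedules for security games via bit reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the \emph{security game} of Kempe, Schulman and Tamuz, in which a
defender patrols targets of different values, and an attacker profits from
the time he spends at a target unless she catches him there. Their main
theorem states that any prescribed visit frequencies are realized by an
efficiently computable random sequence that is \emph{$2$-quasi-regular}: the
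gaps between visits to each target vary by a factor of at most $2$. When the
frequencies equal the values, this sequence is optimal for the defender.

We give a short, self-contained proof. After rounding the frequencies as in
the original argument, we sort them, lay them out along the unit interval,
and read off the sequence in bit-reversed order. Optimality follows from one
explicit random attack, together with the observation that the best attack
against a gap lasts for half of that gap. No recursive construction and no
compactness argument is needed.
\end{abstract}

\section{Introduction}

Security games ask how a defender should spread limited resources over
several targets when her opponent knows her strategy. Kempe, Schulman and
Tamuz~\cite{KST} introduced a version in which the scarce resource is time.
There are $n$ targets, with values $\alpha_i\le 1/2$ that sum to $1$, and
moving between two of them takes one time unit. The attacker picks a target
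$i$, a start time and a duration $t$. He earns $\alpha_i t$, unless the
defender appears at $i$ during the attack.

The defender would like to devote an $\alpha_i$ fraction of her visits to
target $i$, and to space them evenly. This is usually impossible. For the
frequencies $(1/2,1/3,1/6)$, some target must have gaps that differ by a
factor of at least $2$~\cite[Proposition~4.6]{KST}. The main theorem
of~\cite{KST} says that a factor of $2$ can always be achieved by an
efficiently computable random sequence, and that this much irregularity costs
the defender nothing.

\subsection{Our Main Result}

We give a simpler proof of this theorem (Theorem~\ref{thm:main} below, and
Theorem~4.1 in~\cite{KST}), including the optimality criterion on which it
rests (Theorem~\ref{thm:optimal}). There are three simplifications.

\begin{enumerate}
\item \emph{The sequence.} We keep the first step of~\cite{KST}, which rounds
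all frequencies but one to powers of $2$. The original proof continues with a
subset-sum lemma and two recursive constructions, the second of which
accommodates the exceptional frequency. We replace all three by a direct
rule. Give the targets consecutive subintervals of $[0,1)$, in decreasing
order of length but \emph{with the exceptional target last}, and scan $[0,1)$
in bit-reversed order. The ordinary intervals are then dyadic. The last one
ends at $1$, so it is squeezed between two dyadic intervals, one twice as
long as the other.

\item \emph{The attacker can get $1/4$.} The original proof first passes to
canonical schedules, and then to shift-invariant ones by means of a compact
topology on schedules and semicontinuity. We exhibit one random attack that
works against every schedule, so neither reduction is needed.

\item \emph{He cannot get more.} Against a gap of length $\gamma$, the best
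duration is $\gamma/2$. If all gaps lie in $[b,2b]$, it therefore never pays
to stay longer than $b$. For shorter attacks, the payoff depends on the visit
frequency alone.
\end{enumerate}

\subsubsection*{Related Work}

Apart from~\cite{KST}, the closest work is that of Frisch, Hann-Caruthers and
Vahidi Ferdowsi~\cite{FHV}. By a considerably longer argument, they show that
even \emph{deterministic} $2$-quasi-regular sequences always exist; we do not
reprove that stronger result. Their proof also starts from the rounding
of~\cite{KST}. It already identifies times with the leaves of a binary tree
through their reversed digits, and it already confines each symbol between
two arithmetic progressions. To build the tree, they split the exceptional
frequency into powers of $2$ and run a modified Huffman algorithm. The
ordering above makes both of these steps unnecessary.

Our other ingredients are classical. The rounding is Lemma~4.3 of~\cite{KST},
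which we reprove; it is a form of pivotal sampling~\cite{DT} or dependent
rounding~\cite{Srinivasan}. The bit-reversed order is van der
Corput's~\cite{vdC}, and has been used in scheduling before
(e.g.,~\cite{Kik,LMS}). Packing dyadic intervals by decreasing length is the
usual way to obtain a prefix code from Kraft's inequality, and evenly spaced
schedules for powers of $2$ appear in the work of Holte et al.~\cite{HMRTV}
on the Pinwheel Problem. Finally, averaging over a random attack is a
standard device in patrolling games (e.g.,~\cite{AMP}). The durations in our
attack are the best responses found in~\cite{KST}.

\section{Preliminaries}

The values satisfy $0<\alpha_i\le 1/2$ and $\sum_i\alpha_i=1$. A
\emph{schedule} is a map $\ell\colon[0,\infty)\to\{1,\dots,n,\perp\}$, where
$\perp$ stands for transit, such that visits to different targets are at
least one time unit apart. An \emph{attack} $(i,t_0,t)$, with $t_0,t\ge0$, is
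\emph{caught} if $\ell(v)=i$ for some $v\in[t_0,t_0+t]$. It pays $0$ if it is
caught, and $\alpha_i t$ otherwise. A \emph{mixed strategy} $\Lambda$ is a
random schedule, and $U(\Lambda)$ is the supremum over all attacks of the
expected payoff. A mixed strategy is \emph{optimal} if it minimizes $U$.

\subsection{Sequences and Their Schedules}

A random sequence $s=(s_k)_{k\in\mathbb Z}$ of targets is
\emph{shift-invariant} if $(s_{k+1})_k$ has the same distribution as $s$. Its
\emph{associated mixed strategy} draws $\tau\in[0,1)$ uniformly and
independently of $s$, visits $s_k$ at time $k+\tau$ for each $k\ge0$, and is
otherwise in transit.

\subsection{Quasi-Regularity}

A \emph{gap} of $i$ is the distance between two consecutive occurrences of
$i$. Let $p$ be a probability vector with positive entries. A shift-invariant
random sequence is \emph{$2$-quasi-regular} with respect to $p$ if there are
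constants $b_i>0$ such that, for every $i$:
\begin{enumerate}
\item $\Pr[s_0=i]=p_i$.
\item Almost surely, $i$ occurs infinitely often in both directions, and all
of its gaps lie in $[b_i,2b_i]$.
\end{enumerate}
In~\cite{KST}, the second condition is imposed on the gap surrounding time
$0$. By shift-invariance, the two formulations are equivalent.

\section{The Attacker's Payoff, and a Criterion for Optimality}

This section reduces the game to the construction of a sequence.

\begin{theorem}[\cite{KST}]\label{thm:optimal}
If $s$ is $2$-quasi-regular with respect to $\alpha$, then its associated
mixed strategy $\Lambda$ is optimal, and $U(\Lambda)=1/4$.
\end{theorem}

The theorem is immediate from the following two propositions.

\begin{proposition}\label{prop:lower}
Every mixed strategy $\Lambda$ satisfies $U(\Lambda)\ge1/4$.
\end{proposition}

\begin{proof}
Let $d_i=1/(2\alpha_i)\ge1$ and $D=\max_i d_i$, and let $M$ be a positive
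integer. The attacker chooses target $i$ with probability $\alpha_i$ and
stays for $d_i$ time units. Independently, he chooses his start time
uniformly among the $M^2$ multiples of $1/M$ in $[0,M)$. He earns $1/2$
unless he is caught.

Fix any schedule. Only visits at times $v\le M+D$ can catch him. Let $W_i$ be
the union of the intervals $(v,v+1)$ over all such visits to $i$. Because
travel takes one time unit, the $W_i$ are disjoint subsets of $[0,M+D+1]$.

Consider a connected component $(x,x+\lambda)$ of $W_i$, so $\lambda\ge1$.
The visits that produce it lie in $[x,x+\lambda-1]$. They can only catch
attacks on $i$ that start in $[x-d_i,\,x+\lambda-1]$. This interval has
length $d_i+\lambda-1\le\lambda d_i$, so it contains at most
$M\lambda d_i+1\le(M+1)\lambda d_i$ of the start times. Since
$\alpha_id_i=1/2$, these visits catch the attacker with probability at most
$\lambda(M+1)/(2M^2)$. Summing over all components of all $W_i$ gives
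\[
\Pr[\text{caught}]\;\le\;\frac{(M+D+1)(M+1)}{2M^2}\;=\;\frac12+o(1)
\qquad\text{as }M\to\infty.
\]
This bound does not depend on the schedule. The random attack therefore earns
at least $1/4-o(1)$ against $\Lambda$, and so does one of the finitely many
attacks in its support.
\end{proof}

\begin{proposition}\label{prop:upper}
If $s$ is $2$-quasi-regular with respect to $\alpha$, then its associated
mixed strategy satisfies $U(\Lambda)\le1/4$.
\end{proposition}

\begin{proof}
Fix an attack $(i,t_0,t)$. The wait from $t_0$ until the next visit to any
target is uniform on $[0,1)$. Given $\tau$, the sequence re-indexed from that
visit is distributed as $s$. Hence we may assume that $t_0=0$.

Let $R$ be the time of the first visit to $i$. Let $w_\gamma$ be the
probability that $s_0=i$ and that the previous occurrence of $i$ has index
$-\gamma$, so that $\sum_\gamma w_\gamma=\alpha_i$. For each integer $k\ge0$,
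the density of $R$ on $[k,k+1)$ is
\[
\Pr[s_k=i\text{ and }s_0,\dots,s_{k-1}\ne i]\;=\;\sum_{\gamma>k}w_\gamma,
\]
by shift-invariance. Integrating from $t$ to $\infty$, we obtain
\begin{equation}\label{eq:tail}
\Pr[R>t]\;=\;\sum_\gamma w_\gamma\max(\gamma-t,0).
\end{equation}
In particular, $t=0$ gives $\sum_\gamma\gamma w_\gamma=1$.

The expected payoff is $\alpha_it\Pr[R>t]$, and only gaps
$\gamma\in[b_i,2b_i]$ contribute to it. Each function $t\max(\gamma-t,0)$ is
nonincreasing for $t\ge\gamma/2$, and hence for $t\ge b_i$. So it suffices to
consider $t\le b_i$. In that range, \eqref{eq:tail} equals $1-\alpha_it$, and
the payoff is $\alpha_it(1-\alpha_it)\le1/4$.
\end{proof}

\begin{remark}
Theorem~3.1 of~\cite{KST} more generally allows the gaps of $i$ to lie
between $a=\frac{\eta}{(\eta+1)\alpha_i}$ and $c=\frac{\eta}{\alpha_i}$, for
some $\eta=\eta_i>0$. We do not need this version, but it follows
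from~\eqref{eq:tail} by the chord estimate used there. The right-hand side
of~\eqref{eq:tail} is convex, equals $1-\alpha_it$ for $t\le a$, and vanishes
for $t\ge c$. On $[a,c]$, it thus lies below the chord
$(\eta-\alpha_it)/\eta^2$, and the payoff is at most
$\frac{\alpha_it}{\eta}\bigl(1-\frac{\alpha_it}{\eta}\bigr)\le\frac14$.
\end{remark}

\section{An Optimal Strategy from Bit Reversal}

Let $p$ be any probability vector with positive entries. For each $i$, let
$g_i\in\{1,2,4,\dots\}$ satisfy $g_i\le1/p_i<2g_i$, so that
\[
p_i\in I_i:=\Bigl[\frac1{2g_i},\frac1{g_i}\Bigr].
\]
Given a vector $q\in\prod_iI_i$, call target $i$ \emph{loose} if $q_i$ is not
an endpoint of $I_i$.

Let $N=2^L=2\max_ig_i$. The \emph{bit reversal} $\rho(k)$ of an integer $k$
is obtained by mirroring its last $L$ binary digits:
\[
k\bmod N=(\beta_L\cdots\beta_2\beta_1)_2
\qquad\Longrightarrow\qquad
\rho(k)=(0.\beta_1\beta_2\cdots\beta_L)_2 .
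\]
Thus $\rho$ maps the residues modulo $N$ bijectively to the multiples of
$1/N$ in $[0,1)$.

\begin{algorithm}[H]
\caption{The Bit Reversal Schedule\label{alg:main}}
\begin{algorithmic}[1]
\STATE Set $q=p$.
\WHILE{there are two loose targets $i\ne j$}
\STATE Let $[-x,y]$ be the set of all $z$ with $q_i+z\in I_i$ and
$q_j-z\in I_j$; here $x,y>0$.
\STATE Choose $z=y$ with probability $\frac{x}{x+y}$, and $z=-x$ otherwise.
Replace $(q_i,q_j)$ by $(q_i+z,q_j-z)$.
\ENDWHILE
\STATE List the targets by nonincreasing $q_i$, except that the loose target,
if there is one, goes last.
\STATE In this order, cut $[0,1)$ from left to right into half-open intervals
$J_i$ of lengths $q_i$.
\STATE Draw $\kappa\in\{0,\dots,N-1\}$ uniformly, and define $s_k=i$ whenever
$\rho(k+\kappa)\in J_i$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} defines a random sequence that is $2$-quasi-regular
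with respect to $p$; in fact, every gap of $i$ equals $g_i$ or $2g_i$. For
$p=\alpha$, the associated mixed strategy is optimal. For rational $p$, the
random choices and each entry $s_k$ can be computed in polynomial time.
\end{theorem}

The gaps are controlled by one property of bit reversal. A subinterval of
$[0,1)$ is \emph{dyadic} if it has the form $[c\,2^{-m},(c+1)2^{-m})$ for
integers $c$ and $m$.

\begin{lemma}\label{lem:dyadic}
If $J$ is a dyadic interval of length $2^{-m}\ge1/N$, then
$\{k:\rho(k)\in J\}$ is a residue class modulo $2^m$.
\end{lemma}

\begin{proof}
Membership in $J$ prescribes exactly the digits $\beta_1,\dots,\beta_m$, that
is, the value of $k\bmod 2^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Rounding.} Each pass through the loop preserves $\sum_iq_i=1$ and
$q\in\prod_iI_i$, and reduces the number of loose targets. Given the earlier
passes, $z$ has mean $0$. So the loop ends after at most $n-1$ passes, with
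$\mathbb E[q]=p$.

\emph{Gaps.} Suppose that $i$ is not loose. Then $q_i$ is a power of $2$, and
the lengths listed before it are powers of $2$ that are at least as large.
Their sum is a multiple of $q_i$, so $J_i$ is dyadic. By
Lemma~\ref{lem:dyadic}, all gaps of $i$ equal $1/q_i\in\{g_i,2g_i\}$. If $i$
is loose, then $J_i=[1-q_i,1)$, and so
\[
\Bigl[1-\frac1{2g_i},\,1\Bigr)\;\subseteq\;J_i\;\subseteq\;
\Bigl[1-\frac1{g_i},\,1\Bigr).
\]
The intervals on the left and right are dyadic. By Lemma~\ref{lem:dyadic},
the occurrences of $i$ include a residue class modulo $2g_i$ and lie within a
residue class modulo $g_i$. Again, every gap is $g_i$ or $2g_i$.

\emph{Frequencies.} Given the intervals $J_i$, the sequence $s$ is a uniform
shift of a sequence of period $N$; hence $s$ is shift-invariant. The
endpoints of the $J_i$ are multiples of $1/N$, so $\rho(\kappa)$ falls into
$J_i$ with conditional probability $q_i$. Therefore
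$\Pr[s_0=i]=\mathbb E[q_i]=p_i$. This proves that $s$ is $2$-quasi-regular,
and Theorem~\ref{thm:optimal} gives optimality for $p=\alpha$.

\emph{Running time.} Let $Q$ be the product of $N$ and the denominators of
the $p_i$; it has polynomially many digits. The numbers $q_i,x,y$ are always
multiples of $1/Q$ in $[0,1]$. The algorithm uses at most $n-1$ coin flips
with rational biases, one sort, and $L$ random bits. After that, each $s_k$
takes one bit reversal and one binary search.
\end{proof}

For example, let $p=(1/2,1/3,1/6)$. Then $N=8$, and $\rho$ runs through the
eighths of $[0,1)$ in the order $0,4,2,6,1,5,3,7$. The algorithm has two
outcomes, up to the shift and the breaking of a tie:
\[
\begin{array}{c|c|c|c}
\text{probability}&q&\text{owners of the eighths}&\text{one period of }s\\
\hline
1/3&(1/2,\,1/4,\,1/4)&1\,1\,1\,1\,2\,2\,3\,3&1\,2\,1\,3\,1\,2\,1\,3\\
2/3&(1/2,\,3/8,\,1/8)&1\,1\,1\,1\,3\,2\,2\,2&1\,3\,1\,2\,1\,2\,1\,2
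\end{array}
\]

\section{Future Work}

Like the sequence of~\cite{KST}, ours is a mixture of periodic sequences with
different frequencies. Most of the effort in~\cite{FHV} goes into joining
such sequences into a single one without violating the gap bounds. It would
be interesting to know whether the explicit layout of
Algorithm~\ref{alg:main} shortens that argument as well.

The assumption $\alpha_i\le1/2$ was used only once, to get $d_i\ge1$ in
Proposition~\ref{prop:lower}. One may ask whether a differently weighted
random attack gives the right lower bound when one target outweighs all the
others.

\end{document}
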